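\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathcal{R}\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lo}{\otimes^{\mathcal{L}}}

\begin{document}
\title[Commutation of Koszul and Ringel dualities]{A criterion for the
commutation of Koszul and Ringel dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the standardly stratified algebras for which Ringel duality
commutes with passing to the Yoneda extension algebra. This happens precisely
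when the extension algebras of the algebra and of its Ringel dual are both
standardly stratified. Neither Koszulity nor a positive grading is required.
We also express the condition in terms of minimal resolutions, and in terms
of the extension algebra alone. Among Koszul algebras it holds exactly for
the balanced ones, which gives a converse to a theorem of Mazorchuk.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Two algebras are commonly attached to a quasi-hereditary or standardly
stratified algebra $A$. The Ringel dual $R(A)$ comes from the characteristic
tilting module (see \cite{Ri,Fr}). The algebra $E(A)$ comes from extensions
between simple modules, and is the Koszul dual of $A$ when $A$ is Koszul. The
first inherits a stratification from $A$. The second does so only sometimes,
see \cite{CPS1,ADL1,ADL2,ADL3,LM}.

Mazorchuk and Ovsienko \cite{MO} proved that $R(E(A))\cong E(R(A))$ for a class
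of Koszul quasi-hereditary algebras. Mazorchuk simplified their hypothesis in
\cite{Ma1}, and in \cite{Ma2} he extended the result to positively graded
standardly stratified algebras of possibly infinite dimension. He calls such an
algebra {\em balanced} if its standard modules have linear tilting
coresolutions and its proper costandard modules have linear tilting
resolutions. By \cite[Theorem~1]{Ma2}, a balanced algebra is Koszul, its simple
modules are represented by linear complexes of tilting modules, both of its
duals are balanced, and the two dualities commute on it. To our knowledge this
is the most general commutation result so far. Later work, such as \cite{BS,AT},
extends Ringel duality itself in other directions.

These theorems give sufficient conditions and apply only to Koszul algebras.
Here we give necessary and sufficient conditions. We allow any basic
$\mathbb{Z}$-graded algebra whose components are finite dimensional and vanish in
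sufficiently negative degrees. This covers the algebras of \cite{Ma2}, and also
finite dimensional algebras without a grading (placed in degree zero).

As in \cite{Ma2}, projective modules are required to have finite standard
filtrations, and $A$ is called {\em weakly adapted} if the same is true of the
indecomposable tilting modules. This is what keeps $R(A)$ in our class, and it
is automatic in finite dimension. We say that $E(A)$ is {\em adapted} if it is
weakly adapted and the homological grading on $R(E(A))$ is positive. Precise
definitions are given in Sections~\ref{s2}--\ref{s4}.

\begin{theorem}\label{thm1}
For a standardly stratified algebra $A$ with preorder $(\Lambda,\preceq)$ the
following conditions are equivalent.
\begin{enumerate}[(a)]
\item\label{c-a} The algebra $A$ is weakly adapted, $E(A)$ is standardly
stratified for $\preceq^{\op}$ and weakly adapted, and
\[
R(E(A))\cong E(R(A))
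\]
by an isomorphism of ungraded algebras which matches the idempotents labelled
by $\Lambda$.
\item\label{c-b} The algebra $A$ is weakly adapted, and $E(A)$ and $E(R(A))$
are standardly stratified for $\preceq^{\op}$ and $\preceq$, respectively.
\item\label{c-c} The algebra $A$ is weakly adapted and, for every
$\lambda\in\Lambda$, the map $\Delta(\lambda)\to L(\lambda)$ is termwise split
injective on minimal projective resolutions and on minimal tilting complexes,
while $L(\lambda)\to\on(\lambda)$ is termwise split surjective on minimal
injective coresolutions and on minimal tilting complexes.
\item\label{c-d} The algebra $E(A)$ is standardly stratified for
$\preceq^{\op}$ and adapted.
\end{enumerate}
When they hold, $R(E(A))\cong E(R(A))$ as bigraded standardly stratified
algebras.
\end{theorem}

Condition \eqref{c-b} says only that both sides are stratified in the expected
way, so nothing weaker could give an isomorphism of stratified algebras.
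Condition \eqref{c-d} contains no assumption on the tilting modules of $A$. It
is an analogue of the positivity criterion of \cite[Theorem~7]{MO}, which
concerns standard Koszul quasi-hereditary algebras.

In the Koszul case we find that the hypothesis of \cite{Ma2} is necessary.

\begin{theorem}\label{thm2}
A positively graded standardly stratified algebra is balanced if and only if
it is Koszul and satisfies the conditions of Theorem~\ref{thm1}.
\end{theorem}

A positive grading is {\em standard Koszul} if standard modules have linear
projective resolutions and proper costandard modules have linear injective
coresolutions.

\begin{corollary}\label{cor3}
Let $A$ be a finite dimensional standardly stratified algebra with a standard
Koszul grading. Then $A$ is balanced if and only if the ungraded stratified
algebra $R(A)$ admits some standard Koszul grading. In particular, $A$ is
balanced if it is Ringel self-dual as an ungraded stratified algebra.
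\end{corollary}

The algebras of Theorem~\ref{thm1} form a strictly larger class than the
balanced ones. This class is closed under $R$, but, in contrast to the balanced
case, it is not closed under $E$ (Example~\ref{ex2}).

We obtain the tilting $E(A)$-modules from the complexes of $A$-modules which
correspond to simple $R(A)$-modules. For balanced algebras this is, in dual
form, the idea of \cite{MO,Ma1}, where the necessary exactness is read off from
the grading. Our main new step is Proposition~\ref{key}, which obtains that
exactness by an induction passing back and forth between $A$ and $R(A)$.

Section~\ref{s2} fixes the setting. Section~\ref{s3} describes when $E(A)$ is
standardly stratified, and Section~\ref{s4} relates this to Ringel duality.
The results above are proved in Section~\ref{s5}, and Section~\ref{s6} contains
examples.

\section{Graded standardly stratified algebras}\label{s2}

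We work over an algebraically closed field $\Bbbk$. Following \cite{Kl}, we
call a $\mathbb{Z}$-graded space {\em Laurentian} if its components are finite
dimensional and vanish in all sufficiently negative degrees. An {\em algebra}
is a Laurentian graded algebra $A$ with finitely many orthogonal idempotents
$e_\lambda\in A_0$, $\lambda\in\Lambda$, which sum to $1$ and give a basis of
$A/J$. Here $J$ is the graded Jacobson radical. The algebra is {\em positively
graded} if $J=\bigoplus_{i>0}A_i$. Modules are graded left modules unless we
say otherwise, $(X\langle j\rangle)_i=X_{i+j}$, and $\circledast$ is the graded
dual. We put $P(\lambda)=Ae_\lambda$, denote its top by $L(\lambda)$, and put
$L=\bigoplus_\lambda L(\lambda)$.

Choose $n_0\geq0$ with $A_i=0$ for $i<-n_0$. The ideal generated by $A_{\geq m}$
has finite codimension and lives in degrees $\geq m-2n_0$. Hence the lowest
degree of $J^k$ tends to infinity with $k$. It follows that Laurentian modules
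satisfy Nakayama's lemma and have Laurentian projective covers. If $X$ lives in
degrees $\geq b$, then
\begin{equation}\label{bound}
\begin{gathered}
\text{the $i$-th term of its minimal projective resolution}\\
\text{is generated in degrees $\geq b-in_0$.}
\end{gathered}
\end{equation}

Let $\D(A)$ be the derived category of all graded modules. Let $\D^-(A)$
consist of the complexes whose cohomology modules are Laurentian and vanish in
large positions. Such complexes have minimal projective resolutions. Let
$\D^f(A)$ consist of the complexes with finite dimensional total cohomology.
The objects $X[i]\langle j\rangle$ are the {\em shifts} of $X$. We write
\[
\Hom^i(X,Y)=\bigoplus_{j\in\mathbb{Z}}\Hom_{\D(A)}(X,Y[i]\langle -j\rangle),
\qquad \Hom^*=\bigoplus_{i\in\mathbb{Z}}\Hom^i,
\]
and call $i$ the {\em homological} and $j$ the {\em internal} degree. For
modules we also write $\Hom$ and $\Ext^i$ for $\Hom^0$ and $\Hom^i$. An object
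$X$ is {\em supported} in $\Gamma\subseteq\Lambda$ if $e_\lambda H^*(X)=0$ for
$\lambda\notin\Gamma$. We put $e_\Gamma=\sum_{\lambda\in\Gamma}e_\lambda$.

Let $\preceq$ be a preorder on $\Lambda$, with strict part $\prec$. Its
equivalence classes are called {\em classes}, and its downward closed subsets
are called {\em ideals}. A {\em chain} is a sequence of ideals
$\varnothing=\Gamma_0\subset\dots\subset\Gamma_n=\Lambda$ in which each
$c_s=\Gamma_s\setminus\Gamma_{s-1}$ is a class. Every ideal, for instance
$\Lambda_{\prec\nu}=\{\kappa:\kappa\prec\nu\}$, occurs in some chain.

As in \cite{CPS2}, the algebra $A$ is {\em standardly stratified} if every
$P(\lambda)$ has a nonzero quotient $\Delta(\lambda)$, supported in
$\{\mu:\mu\preceq\lambda\}$, such that the kernel of
$P(\lambda)\to\Delta(\lambda)$ has a finite filtration by shifts of modules
$\Delta(\mu)$ with $\mu\succ\lambda$. The {\em standard module}
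$\Delta(\lambda)$ is then the largest quotient of $P(\lambda)$ with such
support. From now on $A$ is standardly stratified.

We recall the formal consequences of the definition (compare
\cite{CPS2,BS,Ma2}). By descending induction on $\lambda$, the module
$\Delta(\lambda)$ has a finite resolution by finitely generated projective
modules, in which $P(\lambda)$ occurs once and all other summands are shifts of
$P(\mu)$, $\mu\succ\lambda$. In particular,
$\Ext^1(\Delta(\lambda),\Delta(\mu))\neq0$ implies $\lambda\prec\mu$. Hence, if
$U$ has a finite standard filtration, then for any chain the quotient
\begin{equation}\label{trace}
Ae_{\Lambda\setminus\Gamma_{s-1}}U\,/\,Ae_{\Lambda\setminus\Gamma_s}U
\end{equation}
is a finite direct sum of shifts of $\Delta(\lambda)$, $\lambda\in c_s$.

For an ideal $\Gamma$ put $A_\Gamma=A/Ae_{\Lambda\setminus\Gamma}A$. The kernel
of $A\to A_\Gamma$ is filtered by standard modules with labels outside
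$\Gamma$. Therefore $\D(A_\Gamma)$ is the full subcategory of objects of $\D(A)$
supported in $\Gamma$. Let $c$ be a maximal class in $\Gamma$ and put
$B=e_cA_\Gamma e_c$. Then $A_\Gamma e_c=\bigoplus_{\lambda\in c}\Delta(\lambda)$,
and $e_cA_\Gamma$ is a finitely generated projective $B$-module. The functor
$X\mapsto e_cX$ from $\D(A_\Gamma)$ to $\D(B)$ has the fully faithful left and
right adjoints
\[
j_!=A_\Gamma e_c\lo_B-,\qquad j_*=\Hom_B(e_cA_\Gamma,-),
\]
and $j_*$ is exact on modules. For $\lambda\in c$ the {\em proper costandard
module} $\on(\lambda)=j_*e_cL(\lambda)$ does not depend on $\Gamma$. It is finite
dimensional, its socle is $L(\lambda)$, and $\on(\lambda)/L(\lambda)$ is supported
in $\Lambda_{\prec\lambda}$. For $X$ supported in $\Gamma$ we have
\begin{gather}
\Hom^*(\Delta(\lambda),X)=0=\Hom^*(X,\on(\lambda))
\qquad(\lambda\notin\Gamma),\label{van}\\
\begin{gathered}
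\Hom^*(\Delta(\lambda),X)=e_\lambda H^*(X),\\
\Hom^*(X,\on(\lambda))=\Hom^*_B(e_cX,e_cL(\lambda))
\end{gathered}\qquad(\lambda\in c).\label{top}
\end{gather}
Consequently,
\begin{equation}\label{orth}
\Hom^*(\Delta(\lambda),\on(\mu))=\delta_{\lambda\mu}\Bbbk,
\end{equation}
in bidegree zero. This property characterizes $\on(\mu)$. Indeed, an object $X$
which has it is supported in $\Gamma=\{\lambda:\lambda\preceq\mu\}$, and the map
$X\to j_*e_cX\cong\on(\mu)$ is bijective on all $\Hom^*(\Delta(\lambda),-)$.

Finally, we define $K(\nu)\in\D^f(A)$ by the triangle
\begin{equation}\label{K}
K(\nu)\to L(\nu)\to\on(\nu)\to K(\nu)[1].
\end{equation}
It is supported in $\Lambda_{\prec\nu}$.

\section{Standardly stratified extension algebras}\label{s3}

As in \cite{Ma1}, we put $E=E(A)=\Hom^*(L,L)^{\op}$. This algebra is bigraded.
By \eqref{bound}, it is Laurentian and positively graded for the total degree
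$(n_0+1)i+j$. We apply all notions from Section~\ref{s2} to bigraded
$E$-modules, allowing shifts in both gradings and understanding ``Laurentian''
with respect to the total degree. A subscript indicates the algebra when it is
not $A$. The cohomological functor
\[
\Phi=\Hom^*(L,-)
\]
takes $\D^f(A)$ to Laurentian $E$-modules. We have
$e_\lambda\Phi X=\Hom^*(L(\lambda),X)$ and $\Phi L(\lambda)=P_E(\lambda)$.
Consider the conditions
\begin{itemize}
\item[(P)] $\Hom^*(L(\nu),L)\to\Hom^*(\Delta(\nu),L)$ is surjective for all $\nu$;
\item[(I)] $\Hom^*(L,L(\nu))\to\Hom^*(L,\on(\nu))$ is surjective for all $\nu$.
\end{itemize}
A map of Laurentian projective modules is split injective if and only if it is
injective on tops. So (P) is the condition on projective resolutions in
Theorem~\ref{thm1}\eqref{c-c}. Dually, (I) is the condition on injective
coresolutions. For quasi-hereditary algebras, conditions of this kind and their
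use in stratifying $E(A)$ go back to \cite{CPS1,ADL1}. For standard Koszul
stratified algebras see \cite{ADL3,LM}.

Call $X\in\D^f(A)$ {\em good} if
$\Hom^*(L(\lambda),X)\to\Hom^*(\Delta(\lambda),X)$ is surjective for all
$\lambda$. By \eqref{orth}, each $\on(\nu)$ is good. Condition (P) says that
each $L(\nu)$ is good. It implies that $K(\nu)$ is good, since for
$\lambda\prec\nu$ both $\Hom^*(L(\lambda),\on(\nu))$ and
$\Hom^*(\Delta(\lambda),\on(\nu))$ vanish, while for other $\lambda$ we have
$\Hom^*(\Delta(\lambda),K(\nu))=0$.

\begin{lemma}\label{good}
Let $X$ be good and supported in an ideal $\Gamma$, and let $c$ be a maximal
class in $\Gamma$. There is a triangle
\[
X'\to X\xrightarrow{\,g\,}N\to X'[1]
\]
in which $X'$ is good and supported in $\Gamma\setminus c$, and $N$ is a finite
direct sum of shifts of $\on(\lambda)$, $\lambda\in c$. The canonical map
$S\to N$ from the corresponding sum of shifts of $L(\lambda)$ factors
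through $g$.
\end{lemma}

\begin{proof}
For each $\lambda\in c$ choose a homogeneous basis of
$\Hom^*(\Delta(\lambda),X)=e_\lambda H^*(X)$ and lift it to
$\Hom^*(L(\lambda),X)$. This gives a map $f:S\to X$ whose cone is supported in
$\Gamma\setminus c$. By \eqref{van}, the map $S\to N$ factors as $gf$. Then
$e_cH^*(g)$ is bijective, so $X'$ is supported in $\Gamma\setminus c$. For
$\lambda\in\Gamma\setminus c$ both $\Hom^*(L(\lambda),N)$ and
$\Hom^*(\Delta(\lambda),N)$ vanish. For all other $\lambda$ we have
$\Hom^*(\Delta(\lambda),X')=0$. Hence $X'$ is good.
\end{proof}

\begin{proposition}\label{strat}
The algebra $E$ is standardly stratified for $\preceq^{\op}$ if and only if $A$
satisfies {\rm(P)} and {\rm(I)}. In this case the following holds.
\begin{enumerate}[(i)]
\item We have $\Delta_E(\lambda)=\Phi\on(\lambda)$.
\item The functor $\Phi$ takes \eqref{K} and the triangles of Lemma~\ref{good}
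to short exact sequences.
\item If $X$ is good, then $\Phi X$ has a finite standard filtration, in which
the shifts of $\Delta_E(\lambda)$ correspond to a homogeneous basis of
$\Hom^*(\Delta(\lambda),X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (P) and (I). In Lemma~\ref{good} the map $\Phi S\to\Phi N$ is surjective
by (I), and hence so is $\Phi g$. This gives (ii). By induction on $\Gamma$ it
gives a filtration of $\Phi X$ by shifts of the modules $\Phi\on(\lambda)$, with
the multiplicities stated in (iii). In particular, the kernel $\Phi K(\nu)$ of
$P_E(\nu)\to\Phi\on(\nu)$ has such a filtration with labels $\lambda\prec\nu$.
By \eqref{van}, the module $\Phi\on(\nu)$ is supported in
$\{\kappa:\kappa\succeq\nu\}$. So $E$ is standardly stratified and (i) holds.

Conversely, let $E$ be standardly stratified. We prove by induction on $\nu$
that $L(\nu)$ is good and that $\Phi L(\nu)\to\Phi\on(\nu)$ is the projection
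$P_E(\nu)\to\Delta_E(\nu)$. Choose a chain with $\Gamma_r=\Lambda_{\prec\nu}$ and
put $U_s=Ee_{\Gamma_s}P_E(\nu)$. By \eqref{trace} for $E$, each $U_s/U_{s-1}$,
$s\leq r$, is a finite sum of shifts of $\Delta_E(\lambda)$, $\lambda\in c_s$.
Moreover, $P_E(\nu)/U_r=\Delta_E(\nu)$.

Starting from $X_0=L(\nu)$, we construct triangles
\[
N_s\to X_{s-1}\to X_s\to N_s[1],\qquad 1\leq s\leq r,
\]
such that $N_s$ is a finite sum of shifts of $\on(\lambda)$, $\lambda\in c_s$,
and $\Phi X_0\to\Phi X_s$ is the projection onto $P_E(\nu)/U_s$. Suppose
$X_{s-1}$ is constructed. Then $\Hom^*(L(\kappa),X_{s-1})=0$ for
$\kappa\in\Gamma_{s-1}$, and so $\Hom^*(K(\lambda),X_{s-1})=0$ for
$\lambda\in c_s$. The generators of the summands of $U_s/U_{s-1}$ are maps from
shifts of $L(\lambda)$, $\lambda\in c_s$, to $X_{s-1}$. By \eqref{K} they extend
to a map $h:N_s\to X_{s-1}$. By the inductive hypothesis, $\Phi h$ is an
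isomorphism onto $U_s/U_{s-1}$. We let $X_s$ be the cone of $h$.

The cone of $L(\nu)\to X_r$ lies in the category of objects of $\D^f(A)$
supported in $\Lambda_{\prec\nu}$, and $X_r$ is right orthogonal to this
category. These two properties determine a morphism out of $L(\nu)$ up to
isomorphism, and $L(\nu)\to\on(\nu)$ has them too. Thus $X_r\cong\on(\nu)$, which
proves the claim about $\Phi\on(\nu)$.

Now let $\lambda\in c_s$, $s\leq r$. The functor $\Hom^*(\Delta(\lambda),-)$
kills $X_r$ and all $N_t$ with $t\neq s$. Hence it is bijective on
$L(\nu)\to X_{s-1}$ and on $N_s\to X_{s-1}$. Since $N_s$ is good, every element
of $\Hom^*(\Delta(\lambda),X_{s-1})$ lifts to $\Hom^*(L(\lambda),X_{s-1})$. It
lifts further to $\Hom^*(L(\lambda),L(\nu))$, because $\Phi X_0\to\Phi X_{s-1}$ is
surjective. For $\lambda\not\prec\nu$ we have
$\Hom^*(\Delta(\lambda),L(\nu))=\delta_{\lambda\nu}\Bbbk$, and the lifting is
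clear. So $L(\nu)$ is good.
\end{proof}

\begin{lemma}\label{ff}
Assume {\rm(P)} and {\rm(I)}. For $Z\in\D^f(A)$ and an ideal $\Gamma$ the
following are equivalent.
\begin{enumerate}[(i)]
\item The map $\Hom^*(\on(\kappa),Z)\to\Hom^*(L(\kappa),Z)$ is injective for all
$\kappa\in\Gamma$.
\item We have $\Ext^1_E(\Delta_E(\kappa),\Phi Z)=0$ for all $\kappa\in\Gamma$.
\end{enumerate}
If they hold, then $\varphi_X:\Hom^*(X,Z)\to\Hom_E(\Phi X,\Phi Z)$ is bijective
for every good $X$ supported in $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $\Gamma$. Let $c$ be a maximal class in $\Gamma$. Under
either assumption, both conditions and the last claim hold for
$\Gamma\setminus c$. Let $\kappa\in c$. The map $\varphi_{K(\kappa)}$ is bijective
by induction, and $\varphi_{L(\kappa)}$ is bijective since
$\Phi L(\kappa)=P_E(\kappa)$. Applying $\Phi$ to \eqref{K}, we find that
$\Ext^1_E(\Delta_E(\kappa),\Phi Z)$ is the cokernel of
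\[
\Hom^*(L(\kappa),Z)\to\Hom^*(K(\kappa),Z).
\]
Up to shift, this cokernel is the kernel of the map in (i). So (i) and (ii) are
equivalent. If they hold, a comparison of kernels shows that
$\varphi_{\on(\kappa)}$ is bijective.

For a general $X$ use Lemma~\ref{good}. The map $\Hom^*(N,Z)\to\Hom^*(S,Z)$ is
injective and factors through $\Hom^*(X,Z)$. Hence
\[
0\to\Hom^*(N,Z)\to\Hom^*(X,Z)\to\Hom^*(X',Z)\to0
\]
is exact. It maps to the left exact sequence obtained by applying
$\Hom_E(-,\Phi Z)$ to $0\to\Phi X'\to\Phi X\to\Phi N\to0$. As $\varphi_N$ and
$\varphi_{X'}$ are bijective, so is $\varphi_X$.
\end{proof}

\section{Ringel duality and minimal tilting complexes}\label{s4}

We call $A$ {\em weakly adapted} if each $\Delta(\lambda)$ embeds into a module
$U$ such that $\Ext^1(\Delta(\mu),U)=0$ for all $\mu$ and $U/\Delta(\lambda)$ has
a finite standard filtration with labels in $\Lambda_{\prec\lambda}$. All higher
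extensions from standard modules to $U$ then vanish by dimension shift. Degree
zero maps between such modules form finite dimensional spaces. Hence, as in
\cite{Ri}, there is a unique indecomposable such $U$, denoted $T(\lambda)$, and
it is a summand of any other. For positively graded algebras this is the notion
of \cite[Section~4]{Ma2}. Finite dimensional algebras are always weakly adapted,
see \cite{Fr}.

In this section $A$ is weakly adapted. Put $T=\bigoplus_\lambda T(\lambda)$ and
$R=R(A)=\End_A(T)$, with product given by composition. This is an algebra in
the sense of Section~\ref{s2}. The usual proof of Ringel duality
(\cite{Ri,Fr}, \cite[Section~4]{Ma2}) needs only finiteness of the filtrations,
and we recall it briefly. The module $T$ is perfect, has no higher
self-extensions, and generates the perfect complexes. By \cite{Ke}, the functor
\[
\mathrm{F}=\RHom_A(T,-):\D(A)\to\D(R^{\op})
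\]
is an equivalence with inverse $-\lo_RT$, and $\RHom_A(-,T)$ is an
antiequivalence between perfect complexes over $A$ and over $R$. Apply the
latter functor to the standard filtrations of $T(\lambda)$ and $P(\lambda)$. It
follows that $R$ is standardly stratified for $\preceq^{\op}$ and weakly adapted,
with
\[
\Delta_R(\lambda)=\Hom(\Delta(\lambda),T),\qquad T_R(\lambda)=e_\lambda T,
\qquad R(R)\cong A.
\]
Since $T$ is perfect over both algebras, $\mathrm{F}$ restricts to equivalences
on $\D^-$ and on $\D^f$.

The same discussion applies to the bigraded algebra $E(A)$ when it is standardly
stratified. We call $E(A)$ {\em adapted} if it is weakly adapted, $R(E(A))$
vanishes in negative homological degrees, and its part of homological degree
zero is spanned by the $e_\lambda$.

For $X\in\D(A)$ and $Y\in\D(R)$ define the bigraded space
\[
\langle X,Y\rangle=H^*(\mathrm{F}X\lo_RY).
\]
It is cohomological in each variable, and it commutes with direct sums and with
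increasing unions of subcomplexes. We have
$\langle X,Y\rangle=H^*(\Theta\lo_{A\otimes R}(X\otimes Y))$ for the complex
$\Theta=\RHom_A(T,A)$ of right $A\otimes R$-modules. Both $\Theta$ and
$\RHom_R(T,R)$ are inverse to the bimodule $T$, so they are isomorphic (see
\cite[Section~4]{Ric}). Thus the pairing is unchanged when $A$ and $R$ exchange
roles.

For perfect $Z$, composition gives
$\langle X,\RHom_A(Z,T)\rangle\cong\Hom^*(Z,X)$. This is clear for $Z=T$ and
follows in general since $T$ is a generator. By symmetry we obtain
\begin{equation}\label{pair}
\begin{aligned}
\langle X,\Delta_R(\lambda)\rangle&\cong\Hom^*(\Delta(\lambda),X),\\
\langle\Delta(\lambda),Y\rangle&\cong\Hom^*_R(\Delta_R(\lambda),Y).
\end{aligned}
\end{equation}
By adjunction, $\langle X,Y\rangle^\circledast\cong
\Hom^*_R(Y,(\mathrm{F}X)^\circledast)$. Hence $(\mathrm{F}\on(\nu))^\circledast$
has the property \eqref{orth}, which characterizes $\on_R(\nu)$. Therefore
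\begin{equation}\label{pair2}
\langle\on(\nu),Y\rangle^\circledast\cong\Hom^*_R(Y,\on_R(\nu)),
\end{equation}
and $\mathrm{F}\on(\nu)$ is a module with simple top $L_R(\nu)^\circledast$. In
particular, every map $T\to\on(\nu)$ factors through the canonical map
$T(\nu)\to\on(\nu)$, and
\begin{equation}\label{deg}
\langle\on(\nu),L_R(\lambda)\rangle^d=
\begin{cases}0,&d>0;\\ \delta_{\lambda\nu}\Bbbk,&d=0.\end{cases}
\end{equation}
Here the superscript is the homological degree.

Put $M(\lambda)=\mathrm{F}^{-1}(L_R(\lambda)^\circledast)\in\D^f(A)$ and
$M=\bigoplus_\lambda M(\lambda)$. The object $M(\lambda)$ is characterized by
$\Hom^*(T(\nu),M(\lambda))=\delta_{\lambda\nu}\Bbbk$, in bidegree zero.
Adjunction and the duality $\circledast$ give
\begin{equation}\label{M}
\Hom^*(X,M(\lambda))\cong\langle X,L_R(\lambda)\rangle^\circledast,\qquad
\Hom^*(M,M)\cong E(R),
\end{equation}
the second being an isomorphism of bigraded algebras.

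The {\em minimal tilting complex} of $X\in\D^-(A)$ is $Q\otimes_RT$, where $Q$ is
the minimal projective resolution of $\mathrm{F}X$. It represents $X$, and the
multiplicities of the shifts of $T(\lambda)$ in it are given by
$\langle X,L_R(\lambda)\rangle$. For $\Delta(\nu)$ it is the minimal tilting
coresolution, and for $\on(\nu)$ it is the minimal tilting resolution. With
$L_R=\bigoplus_\lambda L_R(\lambda)$, the conditions on tilting complexes in
Theorem~\ref{thm1}\eqref{c-c} read as follows:
\begin{itemize}
\item[(T1)] $\langle\Delta(\nu),L_R\rangle\to\langle L(\nu),L_R\rangle$ is
injective for all $\nu$;
\item[(T2)] $\langle L(\nu),L_R\rangle\to\langle\on(\nu),L_R\rangle$ is
surjective for all $\nu$.
\end{itemize}
By \eqref{M}, condition (T1) says that $M$ is good, and (T2) is condition (i) of
Lemma~\ref{ff} for $Z=M$ and $\Gamma=\Lambda$.

\begin{proposition}\label{key}
If $A$ satisfies {\rm(P)} and $R$ satisfies {\rm(I)}, then $A$ satisfies
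{\rm(T2)} and $R$ satisfies {\rm(T1)}.
\end{proposition}

\begin{proof}
Consider the natural maps
\[
\alpha_X^\lambda:\langle X,\Delta_R(\lambda)\rangle\to\langle X,L_R(\lambda)\rangle,
\qquad
\beta_Y^\nu:\langle L(\nu),Y\rangle\to\langle\on(\nu),Y\rangle.
\]
We have to show that all $\alpha^\lambda_{L(\nu)}$ are injective and all
$\beta^\nu_{L_R}$ are surjective. We use induction on $\nu$, and so assume that
$\beta^\kappa_{L_R}$ is surjective for $\kappa\prec\nu$.

Note first that $\alpha^\lambda_{\on(\kappa)}$ is injective for all $\lambda$ and
$\kappa$. Indeed, by \eqref{pair} and \eqref{orth} its source is
$\delta_{\lambda\kappa}\Bbbk$, in degree zero. In that degree the map is
surjective by right exactness of the tensor product, and hence bijective by
\eqref{deg}.

\smallskip
{\em Step 1: $\alpha_X^\lambda$ is injective if $X$ is good and supported in an
ideal $\Gamma\subseteq\Lambda_{\prec\nu}$.}
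We use induction on $\Gamma$ and the triangle of Lemma~\ref{good}. By our
assumption on $\beta$, the map $\langle S,L_R\rangle\to\langle N,L_R\rangle$ is
surjective. Hence so is $\langle X,L_R\rangle\to\langle N,L_R\rangle$, and
therefore $\langle X',L_R\rangle\to\langle X,L_R\rangle$ is injective. Let
$\alpha_X^\lambda(x)=0$. Since $\alpha_N^\lambda$ is injective, $x$ is the image of
some $x'\in\langle X',\Delta_R(\lambda)\rangle$. Then $\alpha^\lambda_{X'}(x')$ maps
to zero in $\langle X,L_R\rangle$, so it is zero. By induction $x'=0$.

\smallskip
{\em Step 2: $\alpha^\lambda_{L(\nu)}$ is injective.}
We use the triangle \eqref{K}. If $\lambda\not\prec\nu$, then
$\langle K(\nu),\Delta_R(\lambda)\rangle=0$, and the claim follows from the
injectivity of $\alpha^\lambda_{\on(\nu)}$. If $\lambda\prec\nu$, then
\[
\langle K(\nu),\Delta_R(\lambda)\rangle\cong\langle L(\nu),\Delta_R(\lambda)\rangle
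\cong\Hom^*(\Delta(\lambda),L(\nu)),
\]
and this space lives in degrees $d\geq1$. The map $\alpha^\lambda_{K(\nu)}$ is
injective by (P) and Step~1. For $d\geq1$ the map
\[
\langle K(\nu),L_R(\lambda)\rangle^d\to\langle L(\nu),L_R(\lambda)\rangle^d
\]
is injective as well, because $\langle\on(\nu),L_R(\lambda)\rangle^{d-1}=0$ by
\eqref{deg}. The claim follows.

\smallskip
{\em Step 3: $\beta^\nu_Y$ is surjective for every $Y\in\D^-(R)$ such that}
\begin{equation}\label{cogood}
\Hom^*_R(Y,L_R(\kappa))\to\Hom^*_R(Y,\on_R(\kappa))
\text{ is surjective for all }\kappa.
\end{equation}
Since $R$ satisfies (I), this applies to $Y=L_R$ and will finish the proof.

Let $Y$ be supported in an ideal $\Gamma$ for $\preceq^{\op}$. We use induction on
$\Gamma$. Let $c$ be a maximal class in $\Gamma$ for $\preceq^{\op}$, and form the
triangle
\[
C\to Y\to Y'\to C[1],\qquad C=j_!e_cY.
\]
Then $Y'\in\D^-(R)$ is supported in $\Gamma\setminus c$. For
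$\kappa\in\Gamma\setminus c$ the functor $\Hom_R^*(C,-)$ kills $L_R(\kappa)$ and
$\on_R(\kappa)$. For other $\kappa$ we have $\Hom_R^*(Y',\on_R(\kappa))=0$. So $Y'$
satisfies \eqref{cogood}, and $\beta^\nu_{Y'}$ is surjective.

Using the minimal projective resolution of $e_cY$, represent $C$ by a complex,
bounded on the right, whose terms are sums of shifts of $\Delta_R(\kappa)$,
$\kappa\in c$, and whose differentials have images in the radicals. It is the
union of its bounded subcomplexes $C^{\geq k}$.

Suppose $\nu\in c$. By \eqref{pair} and \eqref{top}, the map
$\beta^\nu_{\Delta_R(\kappa)}$ is bijective for $\kappa\in c$. Hence $\beta^\nu_C$ is
bijective. Also $\langle\on(\nu),Y'\rangle=0$ by \eqref{pair2} and \eqref{van}.
It follows that $\beta^\nu_Y$ is surjective.

Suppose $\nu\notin c$. Then $\langle\on(\nu),C\rangle=0$, and so
$\langle\on(\nu),Y\rangle\cong\langle\on(\nu),Y'\rangle$. Write
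$\mathrm{H}=\langle L(\nu),-\rangle$. It suffices to show that
$\mathrm{H}(Y)\to\mathrm{H}(Y')$ is surjective, that is, that
$\mathrm{H}(C)\to\mathrm{H}(Y)$ is injective.

Let $0\neq x\in\mathrm{H}(C)$. Choose the largest $k$ such that $x$ is the image
of some $x'\in\mathrm{H}(C^{\geq k})$. The image of $x'$ in $\mathrm{H}(C^k[-k])$
is nonzero by the maximality of $k$. By Step~2 it remains nonzero after
projecting $C^k$ onto its top, and hence after projecting onto some simple
summand $L_R(\kappa)\langle j\rangle$ of the top, where $\kappa\in c$. The
differentials of $C$ have images in the radicals, so this projection is a chain
map
\[
p:C\to L_R(\kappa)\langle j\rangle[-k],\qquad \mathrm{H}(p)(x)\neq0.
\]
By adjunction and \eqref{van} we have
\[
\Hom_R^*(C,L_R(\kappa))\cong\Hom_R^*(C,\on_R(\kappa))\cong\Hom_R^*(Y,\on_R(\kappa)).
\]
Thus \eqref{cogood} shows that $p$ factors through $C\to Y$. Hence $x$ has a
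nonzero image in $\mathrm{H}(Y)$.
\end{proof}

\section{Proof of the main results}\label{s5}

We first identify the tilting $E$-modules.

\begin{proposition}\label{iso}
Assume that $A$ is weakly adapted and satisfies {\rm(P)}, {\rm(I)}, {\rm(T1)}
and {\rm(T2)}. Then $E$ is standardly stratified and weakly adapted,
$T_E(\lambda)\cong\Phi M(\lambda)$, and $R(E(A))\cong E(R(A))$ as bigraded
algebras, with the $e_\lambda$ matched.
\end{proposition}

\begin{proof}
The algebra $E$ is standardly stratified by Proposition~\ref{strat}. By (T1) the
object $M(\lambda)$ is good, so $\Phi M(\lambda)$ has a finite standard
filtration. By \eqref{M} and \eqref{pair}, its multiplicities are given by
\[
\Hom^*(\Delta(\kappa),M(\lambda))\cong
\Hom^*_R(\Delta_R(\kappa),L_R(\lambda))^\circledast.
\]
This space is $\Bbbk$, in bidegree zero, for $\kappa=\lambda$. For
$\kappa\neq\lambda$ it vanishes unless $\kappa\succ\lambda$. By \eqref{trace} for
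$E$, the module $\Delta_E(\lambda)$ is therefore a submodule of
$\Phi M(\lambda)$, and the quotient has a standard filtration with labels
$\kappa\succ\lambda$. By (T2), Lemma~\ref{ff} and \eqref{M} we have
$\Ext^1_E(\Delta_E(\kappa),\Phi M)=0$ for all $\kappa$, and
\[
\End_E(\Phi M)\cong\Hom^*(M,M)\cong E(R).
\]
In particular, the endomorphisms of $\Phi M(\lambda)$ of bidegree zero are
scalars. So $\Phi M(\lambda)$ is indecomposable and equals $T_E(\lambda)$. The
last display is now the required isomorphism.
\end{proof}

In the next three statements we assume Theorem~\ref{thm1}\eqref{c-d}. Then $A$
satisfies (P) and (I), but it is not yet known to be weakly adapted. We shall
recover the objects $M(\lambda)$ from the tilting $E$-modules.

\begin{lemma}\label{real}
For each $\lambda$ there are a good object $Z=Z(\lambda)$ with
$\Phi Z\cong T_E(\lambda)$ and a morphism $\iota:\on(\lambda)\to Z$ such that:
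\begin{enumerate}[(i)]
\item the cone of $\iota$ is a finite iterated extension of objects
$\on(\kappa)[k]\langle j\rangle$ with $\kappa\succ\lambda$ and $k\geq1$;
\item for all $\kappa$ we have $\Hom^d(\on(\kappa),Z)=0$ if $d<0$, and
$\Hom^0(\on(\kappa),Z)=\delta_{\kappa\lambda}\Bbbk\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chain and put $U_s=Ee_{\Gamma_s}T_E(\lambda)$. By \eqref{trace} we have
$U_s/U_{s-1}\cong\Phi N_s$, where $N_s$ is a finite sum of shifts of
$\on(\kappa)$, $\kappa\in c_s$. Starting from $Z_0=0$, we construct triangles
$Z_{s-1}\to Z_s\to N_s\to Z_{s-1}[1]$ which $\Phi$ takes to the sequences
\begin{equation}\label{Us}
0\to U_{s-1}\to U_s\to U_s/U_{s-1}\to0.
\end{equation}

Suppose $Z_{s-1}$ is constructed. For $\kappa\in\Gamma_{s-1}$ we have
$e_\kappa(T_E(\lambda)/U_{s-1})=0$, and hence
$\Ext^1_E(\Delta_E(\kappa),U_{s-1})=0$. So Lemma~\ref{ff} applies to $Z_{s-1}$
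and $\Gamma_{s-1}$. Let $K\to S\to N_s\to K[1]$ be the appropriate sum of shifts
of the triangles \eqref{K}. Since $\Phi S$ is projective, \eqref{Us} is the
pushout of
\[
0\to\Phi K\to\Phi S\to\Phi N_s\to0
\]
along some map $\Phi K\to U_{s-1}$. As $K$ is good and supported in
$\Gamma_{s-1}$, this map equals $\Phi u$ for some $u:K\to Z_{s-1}$.

Define $Z_s$ by the connecting morphism $N_s\to K[1]\to Z_{s-1}[1]$. We get a
morphism of triangles which is $u$ on $K$ and the identity on $N_s$. Hence
$\Phi Z_s\to\Phi N_s$ is surjective, and the resulting short exact sequence is
the same pushout. This completes the construction.

Each $Z_s$ is good, by induction on $s$. Indeed, for $\kappa\notin c_s$ we have
$\Hom^*(\Delta(\kappa),Z_{s-1})\cong\Hom^*(\Delta(\kappa),Z_s)$. For
$\kappa\in c_s$ we have $\Hom^*(\Delta(\kappa),Z_s)\cong\Hom^*(\Delta(\kappa),N_s)$,
and we use that $N_s$ is good and $\Phi Z_s\to\Phi N_s$ is surjective. Put
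$Z=Z_n$. The first nonzero $Z_s$ is $\on(\lambda)$, which gives $\iota$.

Any later summand $\on(\kappa)[k]\langle j\rangle$ of some $N_s$ has
$\kappa\succ\lambda$. It corresponds to a standard subquotient of $T_E(\lambda)$
generated in homological degree $-k$. By \eqref{orth} for $E$, there is then a
nonzero map $T_E(\lambda)\to\on_E(\kappa)$ of homological degree $k$. It factors
through a map $T_E(\lambda)\to T_E(\kappa)$ of the same degree. Since $E$ is
adapted, $k\geq1$. This proves (i).

Finally, Lemma~\ref{ff} gives
\[
\Hom^*(\on(\kappa),Z)\cong\Hom_E(\Delta_E(\kappa),T_E(\lambda)).
\]
This is a quotient of $\Hom_E(T_E(\kappa),T_E(\lambda))$, so (ii) also follows
from the adaptedness of $E$.
\end{proof}

By Lemma~\ref{real}(i), the space $\Hom^*(\Delta(\kappa),Z(\lambda))$ vanishes
unless $\kappa=\lambda$ or $\kappa\succ\lambda$. For $\kappa=\lambda$ it is spanned
by the composite $\Delta(\lambda)\to\on(\lambda)\to Z(\lambda)$, which is nonzero.

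\begin{lemma}\label{detect}
Let $U$ be a Laurentian module with $\Ext^1(\Delta(\kappa),U)=0$ for all
$\kappa$. Let $f\in\Hom^d(U,Z(\lambda))$ be nonzero and homogeneous, with
$d\leq0$. Then $fg\neq0$ for some $g\in\Hom(\Delta(\lambda),U)$. In particular,
$d=0$.
\end{lemma}

\begin{proof}
By dimension shift, $\Ext^i(\Delta(\kappa),U)=0$ for all $i>0$. We use induction
on an ideal $\Gamma$ which supports $U$. Let $c$ be a maximal class in $\Gamma$,
put $V=e_cU$, and form the triangle $U'\to U\to j_*V\to U'[1]$. Then $U'$ is
supported in $\Gamma\setminus c$. The space $\Hom^*(\Delta(\kappa),U')$ equals
$\Hom^*(\Delta(\kappa),U)$ for $\kappa\in\Gamma\setminus c$ and vanishes
otherwise, so it lives in homological degree zero. As $A$ has a finite standard
filtration, $U'$ is a module. It is thus a submodule of $U$ satisfying the
assumptions of the lemma.

If $f$ is nonzero on $U'$, we are done by induction. Otherwise $f$ factors
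through $j_*V$, and every map $\Delta(\lambda)\to j_*V$ lifts to $U$. So we may
assume that $U=j_*V$.

The submodules $BV_{\geq m}$ have finite codimension in $V$. Refining them, we
get a filtration $V=V^0\supseteq V^1\supseteq\cdots$ with simple or zero
subquotients, such that the lowest degree of $V^m$ tends to infinity. The lowest
degree of $U^m=j_*V^m$ tends to infinity too, and the nonzero subquotients
$U^m/U^{m+1}$ are shifts of proper costandard modules. Since
$Z(\lambda)\in\D^f(A)$, it follows from \eqref{bound} that $f$ vanishes on $U^m$
for large $m$.

Take the largest $m$ for which $f$ is nonzero on $U^m$. This restriction comes
from a nonzero element of $\Hom^d(U^m/U^{m+1},Z(\lambda))$. By
Lemma~\ref{real}(ii), the module $U^m/U^{m+1}$ is a shift of $\on(\lambda)$, and
the element is a multiple of $\iota$. By adjunction,
$\Ext^1(\Delta(\lambda),U^{m+1})=0$. So the canonical map
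$\Delta(\lambda)\to\on(\lambda)$ lifts to $U^m$, and the lift is the required $g$.
\end{proof}

\begin{proposition}\label{back}
The algebra $A$ is weakly adapted, $Z(\lambda)\cong M(\lambda)$ for all
$\lambda$, and $A$ satisfies {\rm(T1)} and {\rm(T2)}.
\end{proposition}

\begin{proof}
Fix $\nu$ and a chain with $\Gamma_r=\Lambda_{\prec\nu}$. We perform Ringel's
universal extensions \cite{Ri}, choosing them minimal, and show that they are
finite. Put $Y_r=\Delta(\nu)$. Suppose that $Y_s$ is Laurentian and
$\Ext^1(\Delta(\kappa),Y_s)=0$ for $\kappa\notin\Gamma_s$. Put
$\Delta_s=\bigoplus_{\kappa\in c_s}\Delta(\kappa)$. The space
$\Ext^1(\Delta_s,Y_s)$ is a Laurentian module over $\End(\Delta_s)$. Its
projective cover defines an extension
\[
0\to Y_s\to Y_{s-1}\to D_s\to0,
\]
in which $D_s$ is a Laurentian direct sum of shifts of $\Delta(\kappa)$,
$\kappa\in c_s$, and the connecting map
$\Hom(\Delta_s,D_s)\to\Ext^1(\Delta_s,Y_s)$ is this cover. Then
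$\Ext^1(\Delta(\kappa),Y_{s-1})=0$ for $\kappa\notin\Gamma_{s-1}$. The kernel of a
projective cover lies in the radical, so
\begin{equation}\label{min}
\text{every composite $\Delta_s\to Y_{s-1}\to D_s$ has image in $JD_s$.}
\end{equation}
The module $U=Y_0$ satisfies the assumptions of Lemma~\ref{detect}.

We show by descending induction on $s$ that $D_s$ is a finite sum and that
$\Hom^*(U,Z(\lambda))=0$ for $\lambda\in c_s$. Write $Z=Z(\lambda)$. The quotient
$U/Y_{s-1}$ is filtered by the $D_t$ with $t<s$. Hence
\[
\Hom^*(U,Z)\cong\Hom^*(Y_{s-1},Z),\qquad
\Hom(\Delta(\lambda),Y_{s-1})\cong\Hom(\Delta(\lambda),U),
\]
and the conclusion of Lemma~\ref{detect} holds for $Y_{s-1}$. By
Lemma~\ref{real}(i), the map $L(\lambda)\to\on(\lambda)\to Z$ induces an
isomorphism
\[
\Hom(D_s,L(\lambda))\cong\Hom^*(D_s,Z).
\]
Together with \eqref{min} and Lemma~\ref{detect}, this shows that the middle map
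of the exact sequence
\[
\Hom^{-1}(Y_s,Z)\to\Hom^0(D_s,Z)\to\Hom^0(Y_{s-1},Z)\to\Hom^0(Y_s,Z)
\]
is zero. By induction $Y_s$ has a finite standard filtration, so
$\Hom^{-1}(Y_s,Z)$ is finite dimensional. Hence $\Hom(D_s,L(\lambda))$ is finite
dimensional for every $\lambda\in c_s$, and $D_s$ is a finite sum.

The label $\lambda$ does not occur in the standard filtration of $Y_s$. By
Lemma~\ref{real}(i) we therefore have $\Hom^d(Y_s,Z)=0$ for $d\geq0$. The long
exact sequence now gives $\Hom^d(Y_{s-1},Z)=0$ for $d\geq0$, and
Lemma~\ref{detect} gives the same for $d<0$. This completes the induction.

Thus $A$ is weakly adapted and $T(\nu)$ is a summand of $U$. In particular,
$\Hom^*(T(\nu),Z(\lambda))=0$ for $\lambda\prec\nu$. For $\lambda\not\prec\nu$ the
functor $\Hom^*(-,Z(\lambda))$ kills all $\Delta(\kappa)$ with $\kappa\prec\nu$, so
\[
\Hom^*(T(\nu),Z(\lambda))\cong\Hom^*(\Delta(\nu),Z(\lambda))
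=\delta_{\lambda\nu}\Bbbk.
\]
Hence $Z(\lambda)\cong M(\lambda)$. Now (T1) holds because $Z(\lambda)$ is good,
and (T2) follows from Lemma~\ref{ff} because $\Phi Z(\lambda)\cong T_E(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume \eqref{c-b}. By Proposition~\ref{strat}, both $A$ and $R$ satisfy (P) and
(I). Proposition~\ref{key} gives (T2) for $A$. With the roles of $A$ and $R$
exchanged, it gives (T1) for $A$. So \eqref{c-c} holds.

By Proposition~\ref{iso}, condition \eqref{c-c} implies \eqref{c-a} and the last
statement of the theorem. It also implies \eqref{c-d}, since the homological
grading on $E(R(A))$ is positive. Conversely, \eqref{c-d} implies \eqref{c-c} by
Propositions~\ref{strat} and \ref{back}.

Finally, assume \eqref{c-a}. The algebra $R(E(A))$ is standardly stratified for
$\preceq$ by Ringel duality. Being standardly stratified depends only on the
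ungraded algebra and its idempotents. Indeed, the standard modules and the
quotients \eqref{trace} of the projective modules are defined in terms of the
idempotents, and a finitely generated graded $A_\Gamma$-module is projective if
and only if it is projective as an ungraded module. Hence $E(R(A))$ is
standardly stratified, which is \eqref{c-b}.
\end{proof}

Recall that a complex of projective, injective or tilting modules is
{\em linear} if its term in position $i$ is a sum of the corresponding
indecomposable modules shifted by $\langle i\rangle$. We call a bigraded space
{\em diagonal} if its homological and internal degrees agree. A positively
graded algebra $A$ is Koszul precisely when $E(A)$ is diagonal.

\begin{lemma}\label{sk}
An algebra with a standard Koszul grading satisfies {\rm(P)} and {\rm(I)} and is
Koszul.
\end{lemma}

\begin{proof}
By assumption, $\Hom^*(\Delta(\nu),L)$ and $\Hom^*(L,\on(\nu))$ are diagonal. The
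module $J\Delta(\nu)$ lives in positive degrees, and $\on(\nu)/L(\nu)$ lives in
negative degrees. As the grading is positive, $\Hom^i(J\Delta(\nu),L)$ and
$\Hom^i(L,\on(\nu)/L(\nu))$ live in internal degrees $>i$. The long exact
sequences give (P) and (I). By Proposition~\ref{strat}(iii), the module $\Phi L$
is then diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $A$ be balanced. It is shown in \cite[Section~5]{Ma2} that $A$ is weakly
adapted and that the gradings on $A$ and $R(A)$ are both positive and standard
Koszul. By Lemma~\ref{sk} and Proposition~\ref{strat}, the algebra $A$ is Koszul
and satisfies Theorem~\ref{thm1}\eqref{c-b}.

Conversely, let $A$ be Koszul and satisfy the conditions of Theorem~\ref{thm1}.
As $E$ is diagonal, any bigraded $E$-module splits into a direct sum according
to the difference of the two degrees. The module
$\Phi M(\lambda)\cong T_E(\lambda)$ is indecomposable and nonzero in bidegree
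zero, so it is diagonal. By \eqref{M}, this means that the minimal tilting
complex of each $L(\nu)$ is linear. By (T1) and (T2), the terms of the minimal
tilting complexes of $\Delta(\nu)$ and $\on(\nu)$ are summands of its terms. So
these complexes are linear, and $A$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
If $A$ is balanced, the induced grading on $R(A)$ is standard Koszul, as recalled
above. Conversely, for a finite dimensional algebra the conditions (P) and (I) do
not depend on the grading. So they hold for $A$ and $R(A)$, and $A$ is Koszul, by
Lemma~\ref{sk}. Now apply Proposition~\ref{strat} and Theorem~\ref{thm2}.
\end{proof}

\section{Examples}\label{s6}

\begin{example}\label{ex1}
Let $\phi:B\to C$ be a surjection of positively graded algebras with
$B_0=C_0=\Bbbk$. Let $A$ be the triangular matrix algebra whose modules are the
diagrams $(X_1\to X_2)$. Here $X_1$ is a $B$-module, $X_2$ is a $C$-module, and the
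arrow is a $B$-linear map of a fixed positive degree. Put $1\prec2$. Omitting
grading shifts, we have
\begin{gather*}
T(1)=\Delta(1)=(B\to0),\qquad T(2)=P(1)=(B\to C),\\
\Delta(2)=P(2)=(0\to C),\qquad\on(1)=L(1),\qquad\on(2)=(\Bbbk\to\Bbbk).
\end{gather*}
Condition (P) holds since $\Hom^*(\Delta(1),L(2))$ is spanned by the restriction of
the extension $\on(2)$ of $L(1)$ by $L(2)$. Condition (I) holds since
$L(2)=j_!\Bbbk$. The objects $M(1)=L(2)[1]$ and $M(2)=\on(2)$ are good, so (T1)
holds as well.

Condition (T2) reduces to the surjectivity of
\[
\Hom^*(L(2),L(2))\to\Hom^*(K(2),L(2))\cong\Hom^*(K(2),K(2)).
\]
As $K(2)=L(1)[-1]$, this is the restriction map
\[
\phi^*:\Ext^*_C(\Bbbk,\Bbbk)\to\Ext^*_B(\Bbbk,\Bbbk).
\]
Thus the two dualities commute on $A$ exactly when $\phi^*$ is surjective. For
commutative local rings, such maps are the small homomorphisms of Avramov
\cite{Av}. When $\phi^*$ is surjective, $E(A)$ is the triangular algebra attached
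in the same way to $\phi^*:E(C)\to E(B)$, with the vertices interchanged.
\end{example}

\begin{example}\label{ex2}
In Example~\ref{ex1} take $B=\Bbbk[x]$ and $C=\Bbbk[x]/(x^m)$ with $m\geq3$. Then
\[
E(B)=\Bbbk[\xi]/(\xi^2),\qquad E(C)=\Bbbk[\xi,u]/(\xi^2),
\]
where $\xi$ and $u$ have homological degrees $1$ and $2$. So $\phi^*$ is
surjective and Theorem~\ref{thm1} applies. However, $E(A)$ is not generated in
homological degrees $0$ and $1$, so $A$ is not Koszul for any grading.

The algebra $R(A)$ is given by the quiver with arrows $a:1\to2$ and $b:2\to1$ and a
loop $x$ at each vertex, with relations
\[
ax=xa,\qquad bx=xb,\qquad ab=x^m,\qquad ba=x^m.
\]
Both $R(E(A))$ and $E(R(A))$ are isomorphic to the tensor product of
$\Bbbk[\xi]/(\xi^2)$ with the path algebra of the oriented cycle of length two.

The map $E(C)\to E(B)$ kills the generator $u$, so it does not induce a
surjection on $\Ext^1(\Bbbk,\Bbbk)$. By Example~\ref{ex1}, the algebra $E(A)$ does
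not satisfy the conditions of Theorem~\ref{thm1}. Hence stability under $E$,
which holds for balanced algebras, fails in general.
\end{example}

\begin{example}\label{ex3}
Let $A$ be the path algebra of $1\to2\leftarrow3$, with the natural order and
arrows of degree one. It is standard Koszul, so $E(A)$ is quasi-hereditary. Up to
shift, $T(1)=L(1)$, $T(2)=P(1)$, and $T(3)$ is the injective hull of $L(2)$. The
simple modules are represented by the linear complexes
\[
T(1),\qquad T(2)\to T(1)\langle1\rangle,\qquad T(2)\langle-1\rangle\to T(3).
\]
The algebra $R(A)$ is the path algebra of a linearly oriented quiver with three
vertices, and $\dim E(R(A))=5$. On the other hand, $E(A)\cong A^{\op}$ as
quasi-hereditary algebras, so $\dim R(E(A))=6$.

Thus Koszulity and linear tilting complexes for the simple modules do not imply
commutation. This algebra and its Ringel dual also show that neither of the two
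stratification conditions in Theorem~\ref{thm1}\eqref{c-b} implies the other.
\end{example}

\begin{example}\label{ex4}
Let $A$ be the path algebra of $2\to1\to3\leftarrow4$, again with the natural order
and grading. The modules $T(1),\dots,T(4)$ are the indecomposable modules with
supports $\{1\}$, $\{1,2\}$, $\{1,2,3\}$ and $\{1,2,3,4\}$. The algebra $R(A)$ is
hereditary, generated by the maps
\[
T(1)\to T(2)\leftarrow T(4)\leftarrow T(3),
\]
all of degree one. So both $A$ and $R(A)$ are Koszul. Nevertheless (P) fails, since
$\Ext^1(\Delta(2),L(3))\neq0=\Ext^1(L(2),L(3))$. Hence Koszulity of both $A$ and
$R(A)$ is not sufficient for commutation.
\end{example}

\begin{example}\label{ex5}
Let $A$ be a finite dimensional quasi-hereditary algebra. Suppose that it has a
Kazhdan--Lusztig theory, that is, there is a function $\ell:\Lambda\to\mathbb{Z}$
such that $\Ext^i(\Delta(\lambda),L(\mu))$ and $\Ext^i(L(\mu),\nabla(\lambda))$
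vanish unless $i\equiv\ell(\lambda)-\ell(\mu)\pmod2$. Then $E(A)$ is
quasi-hereditary for the opposite order by \cite{CPS1}. So if both $A$ and $R(A)$
have a Kazhdan--Lusztig theory, Theorem~\ref{thm1} gives
$R(E(A))\cong E(R(A))$. No grading on $A$ is needed.
\end{example}

\end{document}
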